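\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\sR}{\mathscr{R}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\Rinit}{\mathscr{R}_{\mathrm{init}}}
\newcommand{\Rsim}{\mathscr{R}_{\mathrm{sim}}}
\newcommand{\tsim}{|{\rightarrow_{\mathrm{sim}}}|}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Down}{Down}
\DeclareMathOperator{\Own}{Own}
\DeclareMathOperator{\cnt}{cnt}

\title{Computing Simulations at the Cost of the Reduced System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coarsest simulation inside a given preorder serves to shrink a transition
system before it is analyzed. For a system with $n$ states, $m$ transitions and
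$p$ simulation classes, C\'ec\'e computes it in $O(pm)$ time and
$O(p^2\log p+n\log n)$ bits. He asked whether $O(m\log n+p\tsim)$ time can be
reached within $O(p^2\log p+m\log n)$ bits, where $\tsim$ is the number of
transitions of the quotient. We solve this problem in a stronger form. Our
algorithm is deterministic and runs in $O(n+m\log p+p^2+p\mu)$ time, where
$\mu\le\tsim$ counts only the maximal transitions of the quotient. The same
refinement scheme gives two randomized algorithms. One keeps the time
$O(p(n+m))$, in expectation, and needs only $O(p^2\log\log^*n+n\log p)$ bits.
The other runs in $n^3/2^{\Omega(\sqrt{\log n})}$ time on every system.
\end{abstract}

\section{Introduction}

Simulation \cite{Mil71} expresses that one state can answer every move of
another. States that simulate each other can be merged, and a transition can be
dropped when its source has another transition to a strictly greater state
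\cite{BG03}. The resulting system may be far smaller than the original one. This
paper shows that, apart from an almost linear amount of work on the input, the
cost of finding it depends only on its own size.

We write $n$ and $m$ for the numbers of states and transitions, $p$ for the
number of classes of simulation equivalence, and $\tsim$ for the number of pairs
of classes joined by a transition. Earlier bounds are quoted in their customary
form, which omits the terms that are dominated when every state has a successor.

\subsection{State of the Art}

Henzinger, Henzinger and Kopke \cite{HHK95} and Bloom and Paige \cite{BP95}
obtained the time $O(nm)$. Bustan and Grumberg \cite{BG03} worked with blocks of
states and, at a high price in time, brought the memory down to the size of the
output, $O(p^2+n\log p)$ bits. The algorithm of Gentilini, Piazza and Policriti
\cite{GPP03}, corrected in \cite{GP08}, takes $O(p^2m)$ time and
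$O(p^2\log p+n\log n)$ bits. Ranzato and Tapparo \cite{RT10} reached $O(pm)$
time with $O(pn\log n)$ bits. Ranzato \cite{Ran14} combined the better of these
time and space bounds up to a factor $\log n$ in time, and C\'ec\'e \cite{Cec17}
removed that factor. For acyclic systems, $O(pm)$ time is compatible with the
memory of Bustan and Grumberg \cite{GPP15}.

In all these time bounds the whole transition relation is paid for once per
class, or more. Combining simulation with bisimulation, as Tan and Cleaveland do
\cite{TC01}, helps only as far as bisimulation reduces the system. Closest to
our goal is the algorithm of Markovski \cite{Mar11}, which \cite{Ran14} lists
with $O(m+pn+p^3)$ time and $O((n+p^2)\log p)$ bits. That bound is cubic in $p$
however sparse the quotient is. The paper \cite{Cec17} ends with the following
problem.

\medskip
\emph{Can the coarsest simulation be computed in $O(m\log n+p\tsim)$ time and
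$O(p^2\log p+m\log n)$ bits?}
\medskip

On the negative side, Groote and Martens \cite{GM24} exclude the time
$O(n^{2-\varepsilon})$ under the strong exponential time hypothesis, even for a
single pair of states. Cairo and Rizzi \cite{CR17} reduce Boolean matrix
multiplication to simulation. They match this bound on acyclic systems, and
point out that no $o(n^3)$ algorithm was known in general.

\subsection{Our Contributions}

Let $\mu$ be the number of transitions that remain in the quotient once the
dominated ones are dropped (Definition~\ref{def:mu}). Thus $\mu\le\tsim\le m$.
We prove three results.

\begin{enumerate}
\item A deterministic algorithm runs in $O(n+m\log p+p^2+p\mu)$ time and
$O(p^2\log p+(n+m)\log n)$ bits (Theorems~\ref{th:space} and~\ref{th:time}). The
terms $n$ and $p^2$ correspond to the size of the output. When every state has a
successor the time is
\[ O(m\log p+p\mu). \]
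This answers the question, with $\log p$ in place of $\log n$ and $\mu$ in place
of $\tsim$.

\item A randomized algorithm that never errs runs in expected time $O(p(n+m))$
and uses $O(p^2\log\log^*n+n\log p)$ bits. For any fixed $k$, it can instead use
the optimal $O(p^2+n\log p)$ bits, its time being multiplied by the $k$ times
iterated logarithm of $n$ (Theorem~\ref{th:lean}).

\item A randomized algorithm with bounded error runs in
$n^3/2^{\Omega(\sqrt{\log n})}$ time (Theorem~\ref{th:dense}). This covers dense
systems that are already reduced, where the first result brings no gain.
\end{enumerate}

The difference between $\mu$ and $\tsim$ matters. Take the states $1,\dots,n$,
with $i\to j$ for all $j<i$ and the total initial preorder. Then $p=n$ and
$\tsim=m=\binom n2$, but $\mu=n-1$. The bound asked for in the question is
cubic, while ours is $O(n^2\log n)$.

Several ingredients are borrowed. Maximal transitions, the stability of a
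preorder with respect to a coarser one, and representative states come from
\cite{Cec17}, which builds on \cite{BG03,Ran14}. The two partitions and the
counters come from \cite{PT87,HHK95}, and lists of transitions between pairs of
blocks are used in \cite{GJKW17}. Processing the lighter part is Hopcroft's rule
\cite{Hop71}; see \cite{SKKMH24} for its weighted analysis. The third algorithm
adapts the method of Larsen and Williams \cite{LW17} for online matrix-vector
products, which relies on \cite{AWY15}.

\section{Preliminaries}

A \emph{preorder} on a finite set $Q$ is a reflexive and transitive relation.
Its \emph{blocks} are the maximal sets of mutually related elements. They
partition $Q$, and the preorder induces a partial order on them, written $\le$,
with strict part $<$. A preorder is represented by the block of each element and
the Boolean matrix of this order. A maximal member of a list of blocks is found
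in one pass, by replacing the current candidate whenever a greater block is met.
A minimal one is found likewise.

Let $(Q,\to)$ be a transition system and $\Rinit$ a preorder on $Q$. A relation
$\mathscr S$ is a \emph{simulation} if $q\mathrel{\mathscr S}q'$ and $q\to r$
imply that $q'\to r'$ for some $r'$ with $r\mathrel{\mathscr S}r'$. The largest
simulation included in $\Rinit$ is a preorder, denoted $\Rsim$. We reserve the
word \emph{class} for its $p$ blocks.

We use a random access machine with words of $\Theta(\log n)$ bits. The input is
read-only and is not counted in the space. In asymptotic bounds, $\log x$ stands
for $\max(1,\log_2x)$. Matrices indexed by blocks are enlarged by doubling their
capacity, at a total cost of $O(p^2)$.

\section{Key Ideas}

We keep two preorders. The coarse one, $\sU$, compares the destinations of
transitions. The fine one, $\sR$, is what this comparison implies for their
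sources. We repeatedly move $\sU$ towards $\sR$ and update $\sR$, until they
coincide.

The first idea is to separate two kinds of moves. A \emph{cut} divides one block
of $\sU$ into an upper and a lower part. It requires reading only the
transitions that enter the lighter part. A \emph{transfer} replaces $\sU$ by
$\sR$, and is allowed only when they have the same blocks. No destination then
changes block, so the transitions need not be reclassified.

The second idea is that maximality is never lost. If a block is maximal among
those reached by a state, some part of it stays maximal until the end. Work done
for it can therefore be charged to one of the $\mu$ final transitions.
Accordingly, our counters count maximal blocks only. The other transitions wait
in lists, which are consulted when a counter falls to zero. A nonempty list then
reveals a new maximal block, and this can happen only $\mu$ times.

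\section{Underlying Theory}

A state \emph{hits} a set if it has a successor in that set.

\begin{definition}
For a preorder $\sU$ and a state $q$, let $\Max_\sU(q)$ be the set of the
maximal elements among the blocks of $\sU$ hit by $q$. Let
\begin{align*}
\Down_\sU(q)&=\{r\mid r\mathrel\sU r'\text{ for some successor $r'$ of }q\},\\
\Phi(\sU)&=\{(q,q')\in\Rinit\mid\Down_\sU(q)\subseteq\Down_\sU(q')\}.
\end{align*}
The preorder $\sU$ is \emph{admissible} if $\Rsim\subseteq\sU$ and
$\Phi(\sU)\subseteq\sU$.
\end{definition}

The set $\Down_\sU(q)$ is a downward closed union of blocks, and its maximal
blocks form $\Max_\sU(q)$. Hence these two objects determine each other. The
relation $\Phi(\sU)$ is a preorder. When all the states of a set $E$ give the
same value, we write $\Max_\sU(E)$ and $\Down_\sU(E)$.

\begin{proposition}\label{prop:scheme}
The preorder $Q\times Q$ is admissible. If $\sU$ is admissible, then
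$\Rsim\subseteq\Phi(\sU)$, and every preorder $\sU'$ with
$\Phi(\sU)\subseteq\sU'\subseteq\sU$ is admissible. If moreover
$\Phi(\sU)=\sU$, then $\sU=\Rsim$.
\end{proposition}
\begin{proof}
The first claim is immediate. The inclusion $\Down_\sU(q)\subseteq\Down_\sU(q')$
says that each successor of $q$ is related by $\sU$ to a successor of $q'$. So
$\Phi$ is monotone, and a preorder $\sU$ is a simulation inside $\Rinit$ iff
$\sU\subseteq\Phi(\sU)$. It follows that
$\Rsim\subseteq\Phi(\Rsim)\subseteq\Phi(\sU)\subseteq\sU'$ and
$\Phi(\sU')\subseteq\Phi(\sU)\subseteq\sU'$. If $\Phi(\sU)=\sU$, then $\sU$ is a
simulation inside $\Rinit$ that contains the largest one.
\end{proof}

Since $\Rsim\subseteq\Phi(\Rsim)$, the value of $\Max_{\Rsim}$ is constant on
each class.

\begin{definition}\label{def:mu}
The number $\mu$ is the number of pairs $(K,M)$ of classes with
$M\in\Max_{\Rsim}(K)$.
\end{definition}

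\begin{lemma}\label{lem:max}
If $\sU'\subseteq\sU$ are preorders, every block of $\Max_\sU(q)$ includes a
block of $\Max_{\sU'}(q)$. In particular
$|\Max_\sU(q)|\le|\Max_{\Rsim}(q)|$ when $\sU$ is admissible.
\end{lemma}
\begin{proof}
Let $C\in\Max_\sU(q)$. Take $M$ maximal among the blocks of $\sU'$ that lie in
$C$ and are hit by $q$. Suppose that $q$ hits a block $M'$ of $\sU'$ with
$M\le M'$. The block of $\sU$ including $M'$ is hit by $q$ and is at least $C$,
so it is $C$. Hence $M'=M$.
\end{proof}

From now on $\sU$ is admissible and $\sR=\Phi(\sU)$. Their partitions are $X$
and $P$ respectively. Thus $P$ refines $X$, and all their blocks are unions of
classes. A \emph{step} replaces $\sU$ by a preorder $\sU'$ with
$\sR\subseteq\sU'\subseteq\sU$. We write $\sR'$, $X'$, $P'$ and $\le'$ for the
values after the step. A state $q$ \emph{loses} a block $Z\in X'$ if
$Z\subseteq\Down_\sU(q)\setminus\Down_{\sU'}(q)$.

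\begin{lemma}\label{lem:refine}
For any step:
\begin{enumerate}
\item $P'$ is obtained by splitting the blocks of $P$ according to the value of
$\Max_{\sU'}$.
\item For $(q,q')\in\sR$, the following are equivalent: $(q,q')\notin\sR'$;
$q'$ loses a block of $\Max_{\sU'}(q)$; $q'$ loses a block hit by $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\sR'\subseteq\sR\subseteq\Rinit$, the relation $\sR'$ consists of the pairs
$(q,q')\in\sR$ with $\Down_{\sU'}(q)\subseteq\Down_{\sU'}(q')$. This gives the
first item. The inclusion fails iff some block of $\Max_{\sU'}(q)$, or
equivalently some block hit by $q$, lies outside $\Down_{\sU'}(q')$. Such a
block is lost by $q'$, because it lies in
$\Down_\sU(q)\subseteq\Down_\sU(q')$.
\end{proof}

\begin{definition}
Let a block $C\in X$ be divided into nonempty sets $C^+$ and $C^-$ such that
$(C^+\times C^-)\cap\sR=\emptyset$. The corresponding \emph{cut} sets
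$\sU'=\sU\setminus(C^+\times C^-)$. When $X=P$, the \emph{transfer} sets
$\sU'=\sR$.
\end{definition}

\begin{lemma}\label{lem:cut}
A cut is a step. It replaces $C$ by two blocks $C^-<'C^+$, which compare with
the other blocks as $C$ did. For a state $q$:
\begin{enumerate}
\item If $C\notin\Max_\sU(q)$, then $\Max(q)$ is unchanged and $q$ loses nothing.
\item If $C\in\Max_\sU(q)$ and $q$ hits $C^+$, then $C^+$ replaces $C$ in
$\Max(q)$ and $q$ loses nothing.
\item Otherwise $C^-$ replaces $C$ in $\Max(q)$, and $q$ loses exactly $C^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly $\sR\subseteq\sU'\subseteq\sU$. Suppose
$x\mathrel{\sU'}y\mathrel{\sU'}z$ with $x\in C^+$ and $z\in C^-$. Then $y\in C$,
so $(x,y)$ or $(y,z)$ belongs to $C^+\times C^-$, which is impossible. Hence
$\sU'$ is transitive, and its blocks are as stated. In the first case, either
$q$ does not hit $C$, or it hits a block strictly above $C$ and thus above both
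parts. In the other cases no other block hit by $q$ is above either part, and
every block that was strictly below $C$ is below both parts. The three claims
follow.
\end{proof}

A transfer keeps the blocks of $X$, so $\Max_\sU(q)\subseteq\Max_{\sU'}(q)$ by
Lemma~\ref{lem:max}. The next lemma finds the new maximal blocks one at a time.

\begin{lemma}\label{lem:transfer}
Consider a transfer, a nonempty subset $E$ of a block of $P$, and a set $S$ of
blocks with $S\subseteq\Max_{\sU'}(q)$ for all $q\in E$. Let $L$ be the set of
the blocks $B\subseteq\Down_\sU(E)$ such that $B\le'C$ holds for no $C\in S$.
\begin{enumerate}
\item If no state of $E$ hits a block of $L$, then every $q\in E$ satisfies
$\Max_{\sU'}(q)=S$ and loses exactly the blocks of $L$.
\item Otherwise, let $B$ be $\le'$-maximal among the blocks of $L$ hit by some
state of $E$. For $q\in E$, we have $B\in\Max_{\sU'}(q)$ iff $q$ hits $B$.
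\end{enumerate}
\end{lemma}
\begin{proof}
A block hit by $q\in E$ lies in $\Down_\sU(E)$. So it belongs to $L$ or is
$\le'$ a member of $S$. In the first case $\Down_{\sU'}(q)$ is therefore the
downward closure of $S$, which gives the claim. In the second case, suppose that
$q$ hits $B$ and also a block $B'$ with $B<'B'$. By the choice of $B$ we have
$B'\notin L$. Then $B'$, and hence $B$, is $\le'$ a member of $S$, contrary to
$B\in L$. The converse is trivial.
\end{proof}

\section{The Algorithm}\label{sec:algo}

\subsection{Data Structures and Space Complexity}

The \emph{weight} $w(q)$ of a state is one plus its in-degree plus its
out-degree. The weight of a set is the sum of the weights of its states. Blocks
of $X$ and blocks of $P$ are named separately by integers. When a block is
divided, one part inherits the name and the other receives a new one. A name
therefore denotes a set that can only shrink. We store the following.

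\begin{itemize}
\item The matrices of $\sU$ over $X$ and of $\sR$ over $P$. Each state knows its
block in $P$. Each $E\in P$ has a doubly linked list of its states, its weight,
and the name of the block of $X$ that includes it.

\item For each $E\in P$, a set $S(E)\subseteq X$, stored as a Boolean row, a
list $L(E)$ of blocks of $X$, and the counters
\[ \cnt(E,B)=|\{C\in S(E)\mid B\le C\}|\qquad(B\in X). \]
For each $C\in X$, the list $\Own(C)=\{E\mid C\in S(E)\}$. Between steps,
$S(E)=\Max_\sU(E)$ and $L(E)$ is empty.

\item For each state $q$ and each $B\in X$ hit by $q$, a record $(q,B)$ called
an \emph{arc}. It holds the number of transitions from $q$ into $B$, and each of
these transitions points to it. The arc belongs to two doubly linked lists: the
list of the arcs of $q$, and the list $A(E,B)$, where $E$ is the block of $q$ in
$P$. The heads of the lists $A(E,B)$ form a matrix.

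\item A list $\Delta$ of pairs of names of $P$. A pair is appended when its
entry in the matrix of $\sR$ is created false, or changes from true to false.
This happens at most once per pair.
\end{itemize}

There are at most $m$ arcs, so the total is $O(n+m+p^2)$ words. Either
$p^2\le n$ or $\log n\le2\log p$, and we obtain the following.

\begin{theorem}\label{th:space}
The algorithm uses $O(p^2\log p+(n+m)\log n)$ bits.
\end{theorem}

\subsection{Procedures and Time Complexity}

\subsubsection{Function Sim}

We start with $\sU=Q\times Q$. Then $\sR$ is $\Rinit$ without the pairs $(q,q')$
in which $q$ has a successor and $q'$ has none. Its blocks are those of
$\Rinit$, split according to the existence of a successor, and $S(E)$ is $\{Q\}$
or $\emptyset$ accordingly. All the structures are built in $O(n+m+p^2)$ time.
The main loop is:
\begin{quote}
\textbf{while} $|X|<|P|$ or $\Delta\neq\emptyset$ \textbf{do}\\
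\hspace*{1.5em}\textbf{if} $|X|<|P|$ \textbf{then} Cut \textbf{else} Transfer;\\
\hspace*{1.5em}Refine;\\
\textbf{return} $P$ and the matrix of $\sR$.
\end{quote}

Between steps, $\Delta$ contains every pair $(E,F)$ with
$E\times F\subseteq\sU\setminus\sR$. Indeed, pairs leave $\Delta$ only during a
transfer. They are then outside $\sU'=\sR$, and they stay outside since names
denote shrinking sets. When the loop ends we thus have $\sU=\sR$, and the result
is $\Rsim$ by Proposition~\ref{prop:scheme}. There are fewer than $p$ cuts and
at most $p^2$ transfers. It remains to implement each step correctly.

\subsubsection{Procedure Split}

Split$(E,T)$ receives a block $E$ of $P$ and a nonempty proper subset $T$, given
as a list. It unlinks the states of $T$ from $E$, which yields the lists and the
weights of both parts. The lighter part $N$ receives the new name. Its states
are relabelled and their arcs are moved to the lists $A(N,\cdot)$.

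The part $N$ also receives a copy of the row and column of $E$ in the matrix of
$\sR$, so that the two parts are related both ways for the moment. It receives
copies of $S(E)$, $L(E)$, $\cnt(E,\cdot)$ and the name of the enclosing block of
$X$, and it joins the relevant lists $\Own$. The cost is $O(|T|+w(N)+p)$.

\subsubsection{Procedure Cut}

\begin{enumerate}
\item Find $C\in X$ including at least two blocks of $P$. Among these, choose
$N^+$ maximal for $\sR$, then $N^-$ minimal among the others. Let $N$ be the
lighter of the two. If $N=N^+$, put $C^+=N$ and $C^-=C\setminus N$. Otherwise
put $C^-=N$ and $C^+=C\setminus N$.

\item Give $N$ a new name in $X$. Copy for it the row and column of $C$ in the
matrix of $\sU$, and the counters $\cnt(\cdot,C)$. Set the entry $(C^+,C^-)$ to
false.

\item Move each transition $q\to r$ with $r\in N$ from its old arc to the arc
$(q,N)$. This arc is created when first needed and is kept in a temporary field
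of $q$. Delete an old arc when its count reaches zero. Let $T$ be the set of the
sources of the created arcs if $N=C^+$, and of the deleted arcs if $N=C^-$.

\item Distribute $T$ among the blocks of $P$. For each $E$ that was in
$\Own(C)$, call Split$(E,T\cap E)$ unless $T\cap E$ is $\emptyset$ or $E$.

\item For each resulting block $E$ with $C\in S(E)$: if $A(E,C^+)$ is nonempty,
replace $C$ by $C^+$ in $S(E)$. Otherwise replace it by $C^-$, and set
$\cnt(E,C^+)=0$ and $L(E)=\{C^+\}$. Rebuild $\Own(C^+)$ and $\Own(C^-)$.
\end{enumerate}

Since $N^+$ is maximal, $N^-$ is minimal among all the blocks of $P$ in $C$. So
line~1 defines a cut, and $w(N)\le w(C)/2$. In line~4 all the states of $E$ hit
$C$, and $T\cap E$ is either the set of those that hit $C^+$ or its complement.
By Lemmas~\ref{lem:refine} and~\ref{lem:cut}, we end with the partition $P'$,
with $S(E)=\Max_{\sU'}(E)$, and with the blocks lost by $E$ in $L(E)$.

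The counters are also right. Both parts of $C$ compare with the other blocks as
$C$ did. If $C\in S(E)$, then $\cnt(E,C)$ was $1$, since $S(E)$ is an antichain.
So the only copied value needing a correction is the one set to zero in line~5.
As $|T|\le w(N)$, the cost is $O(w(N)+p)$, plus that of the splits.

\subsubsection{Procedure Transfer}

\begin{enumerate}
\item Remove all the pairs from $\Delta$. Since $X=P$, each of them designates a
pair $(B,C)$ of blocks of $X$. If its entry in $\sU$ is true, set it to false
and decrement $\cnt(E,B)$ for every $E\in\Own(C)$. When this counter reaches
zero, append $B$ to $L(E)$, and put $E$ in a worklist if it is not there.

\item While the worklist is not empty, extract a block $E$ from it.
\begin{enumerate}
\item If $A(E,B)$ is empty for all $B\in L(E)$, declare $E$ finished.
\item Otherwise choose $B$ maximal among the $B\in L(E)$ with $A(E,B)$ nonempty.
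Let $T$ be the set of the sources of $A(E,B)$. If $T\ne E$, call Split$(E,T)$.
Add $B$ to $S(T)$ and $T$ to $\Own(B)$. For every $B'\le'B$, increment
$\cnt(T,B')$ and remove $B'$ from $L(T)$. Put $T$ in the worklist, and also the
other part if there is one.
\end{enumerate}
\end{enumerate}

We call an execution of 2(b) a \emph{promotion}. It costs $O(p+|T|)$, plus the
cost of the split.

After line~1 the matrix represents $\sU'$, and every triple $(E,S(E),L(E))$
satisfies the hypotheses of Lemma~\ref{lem:transfer}. By the second item of that
lemma, a promotion preserves these hypotheses, and it separates only states with
different values of $\Max_{\sU'}$. The first item applies to the finished blocks
and to those that never entered the worklist. So we again end with the partition
$P'$, with $S(E)=\Max_{\sU'}(E)$, with correct counters, and with the blocks
lost by $E$ in $L(E)$.

\subsubsection{Procedure Refine}

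Cut and Transfer hand over the blocks $F$ with $L(F)$ nonempty. For each such
$F$, each $Z\in L(F)$ and each $E\in\Own(Z)$, Refine sets the entry $(E,F)$ of
$\sR$ to false. It then empties $L(F)$. By Lemma~\ref{lem:refine}, the matrix
now represents $\sR'$.

\subsubsection{Time Complexity of the Algorithm}

\begin{theorem}\label{th:time}
The algorithm computes $\Rsim$ in $O(n+m\log p+p^2+p\mu)$ time.
\end{theorem}
\begin{proof}
Correctness was shown above. Blocks are unions of classes at all times, so there
are fewer than $p$ cuts and fewer than $p$ splits. Their terms $O(p)$, the main
loop and the handling of $\Delta$ cost $O(p^2)$ in all. Four other costs remain.

\emph{Lighter parts.} Let $W=w(Q)=n+2m$. A block of $P$ made of states without
successors is never split. It is the part $N$ of at most one cut, since it is a
block of $X$ afterwards. Such states therefore cost $O(W)$.

Let $q$ be any other state and $K$ its class. Whenever $q$ lies in the part $N$
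of a split, the weight of its block in $P$ is at least halved, and this weight
never falls below $w(K)$. So this happens at most $\log_2(W/w(K))$ times. The
same holds for cuts, with $X$ in place of $P$. Let $W'\le3m$ be the weight of
the states that have a successor. Summing over their classes, concavity gives
\[
\sum_K w(K)\log_2\frac{W}{w(K)}\le W'\log_2\frac{pW}{W'}\le W'\log_2p+W.
\]
Hence the terms $w(N)$ add up to $O(n+m\log p)$.

\emph{Promotions.} The sum $\sum_E|S(E)|$ never decreases, and each promotion
increases it. Distinct blocks include distinct classes, so the sum is at most
$\mu$ by Lemma~\ref{lem:max}. There are thus at most $\mu$ promotions.
Similarly, for a state $q$, the size of the set $S$ of its block never
decreases, is at most the out-degree of $q$, and increases at each promotion
with $q\in T$. So the sizes $|T|$ add up to at most $m$, and promotions cost
$O(p\mu+m)$.

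\emph{Decrements.} A decrement corresponds to a step and to blocks $E,C,B$ with
$C\in\Max_\sU(E)$ and $B\times C\subseteq\sU\setminus\sU'$. Choose classes
$K\subseteq E$ and $K'\subseteq B$. By Lemma~\ref{lem:max}, choose
$M\in\Max_{\Rsim}(K)$ with $M\subseteq C$. The triple $(K,M,K')$ determines the
step, as the one in which $K'\times M$ leaves $\sU$. It then determines $E$, $C$
and $B$. So there are at most $p\mu$ decrements.

\emph{Losses.} Suppose that $F$ loses $Z$. For classes $K'\subseteq F$ and
$M\subseteq Z$, this is the only step in which $M$ leaves $\Down(K')$. So there
are at most $p^2$ losses, which pays for the scans of line~2(a) and for the
outer loops of Refine. An inner iteration of Refine involves in addition a block
$E$ with $Z\in\Max_{\sU'}(E)$. Choose a class $K\subseteq E$, and take
$M\subseteq Z$ in $\Max_{\Rsim}(K)$. Again $(K,M,K')$ determines the step and
the blocks $E,Z,F$. So there are at most $p\mu$ such iterations.
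\end{proof}

\section{An Algorithm with Almost Optimal Memory}

We now return to the time budget $O(p(n+m))$ of \cite{Cec17}. It allows a scan
of the whole system at every cut and every split, so the arcs can be discarded.
The difficulty is to dispense with the counters.

In this section the read-only input is indexed in both directions. The
successors of $q$ form an array $q[0],\dots,q[d(q)-1]$, and each state $r$ has
the list of the pairs $(q,j)$ with $q[j]=r$. This is more than \cite{Cec17}
requires, since lists of predecessors suffice there.

\subsection{Exposed Blocks and Detectors}

For a state $e$ and $B\in X$, let $J(e,B)$ be the set of the indices $j$ such
that $B$ is strictly below the block of $e[j]$. We call $B$ \emph{exposed} for
$e$ when $J(e,B)=\emptyset$. Thus $B\subseteq\Down_\sU(e)$ iff $B$ is hit by $e$
or is not exposed for $e$. As long as $B$ remains a block of $X$, the set
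$J(e,B)$ is unchanged by cuts and can only shrink under transfers.

\begin{lemma}\label{lem:exposed}
We have $\Down_\sU(q)=\Down_\sU(e)$ iff $q$ and $e$ hit the same blocks among
those exposed for $e$.
\end{lemma}
\begin{proof}
A block is exposed for a state iff it is strictly below no block of its set
$\Down$. An exposed block is hit iff it lies in that set. This proves the direct
implication. Conversely, the blocks of $\Max_\sU(e)$ are exposed for $e$ and hit
by $e$, hence hit by $q$. A block hit by $q$ is either exposed for $e$, and then
hit by $e$, or below a block hit by $e$. This gives both inclusions.
\end{proof}

We need to notice when a set $J(e,B)$ becomes empty. We write $\log^{(k)}$ for
the $k$ times iterated logarithm.

\begin{lemma}\label{lem:detector}
Let a set $J\subseteq\{0,\dots,d-1\}$, with $1\le d\le n$, undergo a fixed
sequence of batches of deletions. Assume that each deleted index is reported,
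and that membership in $J$ can be tested in constant time. A \emph{detector} can
tell without error, initially and after each batch, whether $J$ is empty, using
either
\begin{enumerate}
\item $O(\log\log^*n)$ bits and $O(d)$ expected time in all, or
\item for any fixed $k\ge1$, $O(1)$ bits and $O(d\log^{(k)}n)$ expected time in all.
\end{enumerate}
It also reads $O(\log^*n)$ words of parameters, which detectors with the same
$d$ may share.
\end{lemma}
\begin{proof}
Take a prime $\rho$ with $d\le\rho\le2d$. Random trials and trial division find
one in $O(d)$ expected time. Let $\sigma(i)=ai+b\bmod\rho$, with $a\ne0$ and $b$
uniformly random. Put $t_0=\rho$ and $t_\ell=\lceil\log_2t_{\ell-1}\rceil$. In
the first variant, let $h$ be the first index with $t_h\le4$. In the second, let
$h$ be the minimum of that index and $k$. Put
\[
s_\ell=\lceil\rho/t_\ell^2\rceil\quad(1\le\ell\le h),\qquad s_{h+1}=\rho,\qquad
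I_\ell=\sigma(\{0,\dots,s_\ell-1\}).
\]
The detector stores only the least $\ell$ with $J\cap I_\ell\ne\emptyset$, or
the fact that $J$ is empty. These are $h+2$ possible values, which gives the
space bounds.

To \emph{search} level $\ell$, alternate between testing a uniformly random
element of $I_\ell$ and testing the next element in a scan of $I_\ell$. Stop
when an element of $J$ is found or the scan ends. If $|J\cap I_\ell|=y$, this
takes $O(s_\ell/(y+1))$ expected time. After a failure, search the next level,
if there is one. We begin by searching level~1. After a batch, we search the
current level $\ell$ once if some deleted index lies in $I_\ell$. This condition
is tested in constant time per index by means of $\sigma^{-1}$. The answers are
clearly correct.

Let $Y_\ell$ be the size of $J$ at the first search of level $\ell$, and $0$ if
there is no such search. Successive searches of this level see strictly
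decreasing values of $y$. Given $\sigma$, their total expected cost is therefore
$O(s_\ell\log(2+Y_\ell))$.

We have $Y_1\le t_0$. Let $\ell\ge2$ and $x\ge1$, and let $J_x$ be the last
value of $J$ with at least $x$ elements, if there is one. It does not depend on
$\sigma$. If $Y_\ell\ge x$, then $J_x\cap I_{\ell-1}=\emptyset$. For $i\ne i'$,
the pair $(\sigma(i),\sigma(i'))$ is uniform among the pairs of distinct
residues. So the variance of $|J_x\cap I_{\ell-1}|$ is at most its mean, which
is at least $x/t_{\ell-1}^2$. Chebyshev's inequality gives
$\Pr[Y_\ell\ge x]\le t_{\ell-1}^2/x$. Summing over the powers of two, we get
$\mathbb E\log(2+Y_\ell)=O(\log t_{\ell-1})$.

A level $\ell\le h$ thus costs $O(s_\ell t_\ell)=O(\rho/t_\ell+t_\ell)$. These
costs add up to $O(\rho)$, because $t_\ell\le\frac35t_{\ell-1}$. The last level
costs $O(\rho\log t_h)$, which is $O(\rho)$ if $t_h\le4$ and
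$O(\rho\log^{(k)}n)$ if $h=k$.
\end{proof}

\subsection{Implementation and Complexity}

The \emph{representative} of a block of $P$ is its least state. A representative
remains one for ever, and we use representatives to index the matrix of $\sR$.
For each representative $e$ and each $B\in X$, we keep a detector for $J(e,B)$
(trivial if $d(e)=0$) and two bits. The first bit says whether $e$ hits $B$. The
second says whether $(e,B)$ is \emph{mixed}, that is, whether $B$ is hit by some
but not all of the states of the block of $e$.

Each state stores the names of its blocks in $X$ and in $P$, on $O(\log p)$
bits. Each block of $X$ stores its states in increasing order, by the Elias
$\gamma$ codes \cite{Eli75} of the successive differences. A block of size $b$
takes $O(b\log(n/b))$ bits and is enumerated in $O(b)$ time. By concavity, all
these lists take $O(n\log p)$ bits. They are rebuilt at each cut in $O(n)$ time.

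Sets of pairs of blocks, such as $\Delta$ or the set of the detectors awaiting a
search, are stored in choice dictionaries \cite{HK16}. Such a dictionary holds a
subset of $\{1,\dots,N\}$ in $O(N)$ bits and $O(1)$ further words. It supports
insertion, deletion, membership and the choice of an element in constant time.
The remaining data take $O(p\log^*n)$ words. This is $O(p^2+n)$ bits, as one
sees by comparing $p$ with $\log^2n$.

The initial preorders and the main loop are those of Function Sim. A step is
carried out in three phases.

\begin{enumerate}
\item \emph{Update of $\sU$.} For a cut, scan the representatives in increasing
order to find a block $C$ that contains two of them, and a block $C^+$ of $P$
maximal within $C$. Compute the bits and the detectors for $C^+$ and $C^-$ from
scratch. For a transfer, and for each pair $(B,C)$ removed from $\sU$, enumerate
the pairs $(e,j)$ with $e[j]\in C$. If $e$ is a representative, report $j$ to
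the detector of $(e,B)$. Then run the searches. In both cases, let $\Lambda$ be
the set of the pairs $(e,B)$ such that $B$ is now exposed for $e$, and either is
new or was not exposed for $e$ before.

\item \emph{Update of $\sR$ on the representatives.} A representative $f$ loses
$Z$ iff $(f,Z)\in\Lambda$, $f$ does not hit $Z$, and $Z\subseteq\Down_\sU(f)$.
The last condition is automatic for a transfer. For a cut it is read from the
old data of $(f,C)$. For each loss, enumerate the transitions entering $Z$, and
set the entry $(e,f)$ to false for each representative $e$ among their sources.
This is correct by Lemma~\ref{lem:refine}.

\item \emph{Splits.} By Lemma~\ref{lem:exposed}, no pair $(e,B)$ with $B$
exposed for $e$ was mixed before the step. Hence the block of $e$ must be split
iff some $(e,B)\in\Lambda$ is mixed. In that case, separate the states $q$ with
$\Down_{\sU'}(q)=\Down_{\sU'}(e)$ from the rest. Make the least remaining state
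a representative, compute its hit bits and its detectors, and repeat until no
state remains. Compute the mixed bits of all the parts, and the row and column
of each new representative in $\sR'$.
\end{enumerate}

\begin{theorem}\label{th:lean}
The preorder $\Rsim$ can be computed without error in $O(p(n+m))$ expected time
and $O(p^2\log\log^*n+n\log p)$ bits. For each fixed $k\ge1$, it can also be
computed without error in $O(p(n+m)\log^{(k)}n)$ expected time and
$O(p^2+n\log p)$ bits.
\end{theorem}
\begin{proof}
Correctness and the space bounds follow from the description. Leave the
detectors aside at first. A cut costs $O(n+m)$. So does one separation in
phase~3: the criterion of Lemma~\ref{lem:exposed} is tested for $q$ in
$O(1+d(q))$ time, by marking and counting the exposed blocks that $q$ hits. The
mixed bits of a part are computed in the same way.

We have $e\mathrel{\sR'}f$ iff $e\mathrel{\Rinit}f$ and all the successors of
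$e$ lie in $\Down_{\sU'}(f)$. So the row and column of a new representative $e$
cost $O(p(1+d(e))+m)$. These costs add up to $O(p(n+m))$.

A transfer enumerates a state $r$ and its incoming transitions once for each
block $B$ such that $B\times\{r\}$ leaves $\sU$. This happens at most $p$ times
for each $r$ in the whole run. Phase~2 enumerates $r$ at most once for each
representative. These enumerations also cost $O(p(n+m))$.

Detectors never err, and our choices depend only on the order of the states. So
the sequence of the preorders and of the representatives does not depend on the
random bits, and Lemma~\ref{lem:detector} applies. Fewer than $2p$ sets are ever
blocks of $X$. Each representative $e$ thus has fewer than $2p$ detectors over
the run, all with $d=d(e)$. Since $\sum_ed(e)\le m$, the time bounds follow.
\end{proof}

\section{An Algorithm for Dense Systems}

When $p=n$ and $\mu$ is quadratic, the preceding bounds are cubic. We now gain
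more than any power of $\log n$ in that case. Put
$g=2^{\lceil\sqrt{\log_2n}/11\rceil}$, and let $\widetilde O$ hide powers of
$\log n$. We assume that $n$ is large.

\subsection{Sampling from Shrinking Sets}

We use Coppersmith's theorem \cite{Cop82} in the form used in \cite{AWY15}: over
$\mathbb F_2$, an $N\times N^{0.17}$ matrix can be multiplied by an
$N^{0.17}\times N$ matrix in $\widetilde O(N^2)$ time. Two Boolean vectors are
\emph{disjoint} if they have no common one. The next lemma is an instance of the
polynomial method of \cite{AWY15}, proved here for our parameters.

\begin{lemma}\label{lem:ov}
Let $U,V\subseteq Q$ with $|U|\ge n/g^8$, and let $V$ be divided into at most
$\lceil n/g\rceil$ groups of at most $g$ states. Let vectors
$a_u,b_v\in\{0,1\}^D$ be given for $u\in U$ and $v\in V$, with $D\le g^{10}$. In
$\widetilde O(|U|n/g)$ time, with failure probability at most $n^{-10}$, we can
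find all the pairs $(u,G)$ such that $a_u$ is disjoint from $b_v$ for some $v$
in the group $G$.
\end{lemma}
\begin{proof}
Put $t=2+\log_2g$. With independent random bits $x_{ij}$ and $c_v$, define over
$\mathbb F_2$
\[
f(u,v)=\prod_{i=1}^t\Bigl(1+\sum_{j=1}^Dx_{ij}a_{uj}b_{vj}\Bigr),\qquad
F(u,G)=\sum_{v\in G}c_vf(u,v).
\]
If $a_u$ and $b_v$ are disjoint, $f(u,v)=1$. Otherwise $f(u,v)=1$ with
probability $1/(4g)$. So $F(u,G)=1$ with probability $1/2$ for a sought pair,
and with probability at most $1/8$ for any other. Hence $O(\log n)$ independent
repetitions tell the two cases apart.

Expanding the product writes $F(u,G)$ as the inner product of a vector depending
on $u$ and a vector depending on $G$, of length $(D+1)^t\le n^{0.1}$. These
vectors are built in $\widetilde O(n^{1.1})$ time. Coppersmith's theorem,
applied to square tiles of side $\lceil n^{0.9}\rceil$, gives all the inner
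products within the stated time.
\end{proof}

\begin{lemma}\label{lem:sample}
Fix a relation $M$ on $Q$, and write $M(u)=\{v\mid(u,v)\in M\}$. We can maintain
$n$ sets $V_1,\dots,V_n\subseteq Q$ under deletions, and answer a query $(u,i)$
by a uniformly random element of $M(u)\cap V_i$, or by reporting that this set
is empty. For at most $n^3$ queries, except with probability $O(1/n)$, no
failure occurs and the time is $\widetilde O(n^3/g)$, plus $O(n/g)$ per query.
\end{lemma}
\begin{proof}
Put $h=\lceil n/g^4\rceil$. The set $V_i$ has a \emph{checkpoint} at the start
and after every $h$ deletions, hence at most $g^4+1$ checkpoints. At a
checkpoint, we estimate $|M(u)\cap V_i|$ from $O(g^4\log n)$ random states, for
each $u$ not yet \emph{listed} for $i$. By Chernoff's bound, except with
probability $n^{-10}$, this yields a set $U$ of unlisted states that contains
all those with $|M(u)\cap V_i|\le2h$ and none with $|M(u)\cap V_i|>4h$. For each
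$u\in U$ we store the list $M(u)\cap V_i$, and $u$ becomes listed for $i$. The
estimates cost $\widetilde O(n^2g^8)$ in all.

A query on a listed state scans its list, in $O(h)$ time. For an unlisted state,
$M(u)\cap V_i$ still has more than $h$ elements. Then $O(g^4\log n)$ random
trials find a uniform one, except with probability $n^{-10}$.

It remains to compute the lists. Each state is listed at most once for each $i$,
so $\sum|U|\le n^2$ over all checkpoints. If $|U|<n/g^8$, we inspect the whole
of $U\times V_i$. This costs $O(n^3/g^4)$ in all.

For the larger sets we follow \cite{LW17} and keep a memory of rectangles,
common to all $i$. A pair is \emph{covered} if it lies in a memorized rectangle.
We keep the matrix of the covered pairs and, for each $u$, the list of the
covered pairs $(u,v)\in M$. Let $a_u$ and $b_v$ indicate the memorized
rectangles that have $u$ as a row and $v$ as a column. Then $(u,v)$ is uncovered
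iff $a_u$ and $b_v$ are disjoint. Apply Lemma~\ref{lem:ov} to $U$ and $V_i$.
\begin{itemize}
\item If it returns at most $|U|n/g^2$ pairs $(u,G)$, inspect them in
$O(|U|n/g)$ time. This gives the uncovered pairs of $M$ in $U\times V_i$. Obtain
the covered ones by scanning the lists of covered pairs of the states of $U$.
\item Otherwise inspect the whole of $U\times V_i$ and memorize this rectangle.
\end{itemize}
A memorized rectangle covers more than $|U|n/g^2\ge n^2/g^{10}$ new pairs. So
there are at most $g^{10}$ of them, as Lemma~\ref{lem:ov} requires, and their
numbers of rows add up to at most $g^2n$. Their inspection costs $O(g^2n^2)$.
They contain at most $4hg^2n=O(n^2/g^2)$ pairs of $M$, each of which is scanned
at most once for each $i$. The remaining work is
$\widetilde O(\sum|U|n/g)=\widetilde O(n^3/g)$. All the randomized tests use
fresh bits, so a union bound applies even if the operations depend on earlier
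answers.
\end{proof}

\subsection{Time Complexity}

\begin{theorem}\label{th:dense}
The preorder $\Rsim$ can be computed, with probability at least $2/3$, in
$n^3/2^{\Omega(\sqrt{\log n})}$ time.
\end{theorem}
\begin{proof}
We work on individual states. Start from $\sU=Q\times Q$ and repeat the step
$\sU'=\sR$ until the list of the pairs of $\sU\setminus\sR$ is empty. This gives
$\Rsim$ by Proposition~\ref{prop:scheme}.

We use Lemma~\ref{lem:sample} twice. The first structure has $M={\to}$ and the
sets $\sU(r)$. For each pair $(q,r)$ with $r\in\Down_\sU(q)$, it supplies a
random \emph{witness}: a successor $r'$ of $q$ in $\sU(r)$. We record $(q,r)$ in
a list attached to $(r,r')$. The second structure has $M={\to^{-1}}$ and the
sets $\sR^{-1}(q)$.

To perform a step, delete all the pairs of $\sU\setminus\sR$ from the first
structure. Then draw a new witness for every pair whose witness was deleted.
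When $(q,r)$ has no witness left, $r$ has just left $\Down(q)$. In that case,
ask the second structure for a predecessor of $r$ in $\sR^{-1}(q)$, delete it,
and repeat until there is none. By Lemma~\ref{lem:refine} this turns $\sR$ into
$\sR'$. The deleted pairs form $\sU'\setminus\sR'$.

Suppose first that the structures never fail. The second one receives $O(n^2)$
queries. For the first one, we use the usual argument on random witnesses. Fix
$(q,r)$ and order the successors of $q$ by the step at which they leave
$\sU(r)$, with those that never leave last and ties broken arbitrarily. This
order depends only on the input. With probability at least $1/2$, a new witness
is in the later half of the remaining successors. Their number is then at least
halved before the next query. So $(q,r)$ causes $O(\log n)$ queries in
expectation.

By Markov's inequality there are $O(n^2\log n)$ queries with probability at
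least $9/10$. The actual run agrees with this ideal run up to the first failure.
With probability at least $2/3$ it therefore ends correctly within
$\widetilde O(n^3/g)$ time, and we stop it if it exceeds this bound.
\end{proof}

\section{Improvements and Future Work}

Theorems~\ref{th:space} and~\ref{th:time} settle the problem left open in
\cite{Cec17}. The term $p\mu$ cannot be replaced by $(p\mu)^{1-\varepsilon}$ in
general, since the output matrix has $p^2$ entries and $\mu$ may be $O(p)$. For
dense quotients, such a gain would give a truly subcubic Boolean matrix product
\cite{CR17}, and so presumably requires algebraic methods.

Three questions remain. First, we do not know whether $m\log p$ can be replaced
by $m$ in Theorem~\ref{th:time}. This is the one term in which it is weaker than
the time bound reported for \cite{Mar11}.

Second, our best time and our best memory are reached by different algorithms.
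We do not know how to obtain the time of Theorem~\ref{th:time} without storing
the arcs, nor how to remove the randomness or the factor $\log\log^*n$ from
Theorem~\ref{th:lean}.

Third, Theorem~\ref{th:dense} falls short of $O(n^{3-\varepsilon})$. The
acceptance of a word by a nondeterministic automaton is a special case of
simulation, in which the simulated system is a path. It was conjectured to need
cubic time \cite{BGKL24}, and this has recently been disproved \cite{NFA26}.
Whether general simulation admits a polynomial speedup is, to our knowledge,
open.

\end{document}
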